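# Level one branching rules for symmetric pairs, without character formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cellini, Kac, Möseneder Frajria and Papi decomposed the level one modules of $\widehat{\mathfrak{so}(\mathfrak p)}$ under $\hat{\mathfrak k}$ for every symmetric pair $\mathfrak g=\mathfrak k\oplus\mathfrak p$. We give a simpler proof. A Casimir inequality, applied after creating or removing one fermion, shows that the highest weight vectors are the vacua attached to certain alcoves. This single argument covers the basic, vector and spin modules, for inner and outer involutions, with or without centre. The descriptions by Weyl group cosets and by abelian subspaces then follow from elementary geometry.

## 1. Introduction

**Known results.** Kac and Peterson [KP] treated inner involutions with $\mathfrak k$ semisimple, and Kac and Wakimoto [KW] treated the adjoint case. Goddard, Nahm and Olive [GNO] showed that every symmetric pair gives a conformal embedding $\mathfrak k\subset\mathfrak{so}(\mathfrak p)$. I know two proofs of the general branching rules.

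- The original proof [CKMP] uses the Weyl–Kac character and denominator formulas. Its spin case needs three different auxiliary Kac–Moody algebras and a sign-twisted denominator. Its description by abelian subspaces rests on [CMP], which uses the Garland–Lepowsky theorem and an analysis of polytopes and their volumes.
- Kac, Möseneder Frajria and Papi [KMP2], building on [L, KMP1], derive the Weyl group formulas from a more general theorem on the kernel of the affine Dirac operator. This needs the Dirac operator and its square, the Kac–Moody structure of twisted loop algebras, and a Coxeter structure on the centralizer of an automorphism in an affine Weyl group.

**What is new.** The branching rules are those of [CKMP], and the contribution here is their proof. It uses no character formula, Dirac operator, Lie algebra homology or auxiliary Kac–Moody algebra, and no result of [CKMP] or [CMP]. There are two new steps.

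1. The one-fermion test (4) finds all highest weight vectors and multiplicities, with no case distinction (Theorem 1).
2. The inequality of Lemma 4 replaces the polytope analysis. It gives both the one component not indexed by an abelian subspace and the fundamental domain in the Hermitian case.

Theorems 2–5 recover the explicit forms stated in [CKMP]. Section 6 matches the notation.

**Borrowed ideas.** Lemma 1 is the energy identity of [GNO], an affine version of an identity of Parthasarathy [Par]; we prove it in full. Detecting decomposable vectors and abelian subspaces by a maximal Casimir eigenvalue goes back to Kostant [Ko]. Panyushev [Pan] described extreme highest weights of finite-dimensional spin modules geometrically. He used characters to show that a symmetric pair has no others.

## 2. Setting and main theorem

### The pair

Let $\sigma\ne1$ be an involution of a complex semisimple Lie algebra $\mathfrak g=\mathfrak k\oplus\mathfrak p$. As in [CKMP], assume that $\mathfrak g$ has no proper nonzero $\sigma$-stable ideal. Let $(\,,)$ be **half** the Killing form of $\mathfrak g$.

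Fix a $\sigma$-stable compact real form, and let $a\mapsto a^*$ be the antilinear map equal to $-1$ on it. Choose a $*$-stable Cartan subalgebra $\mathfrak h$ of $\mathfrak k$ and a Borel subalgebra $\mathfrak b\supset\mathfrak h$ of $\mathfrak k$. Identify the Euclidean space $E=\{h\in\mathfrak h:h^*=h\}$ with its dual.

Let $\Delta_{\mathfrak k}$ and $\Delta_{\mathfrak p}$ be the sets of nonzero weights of $\mathfrak k$ and $\mathfrak p$, and let $\Delta$ be their union. Put $\alpha^\vee=2\alpha/|\alpha|^2$. If $e\ne0$ lies in $\mathfrak k_\alpha$ or $\mathfrak p_\alpha$ with $\alpha\neq0$, then $e,e^*,\alpha^\vee$ span a copy of $\mathfrak{sl}_2$. Hence all elements of $\Delta$ take integer values on $\alpha^\vee$. The zero weight space $\mathfrak p_0$ has dimension $\nu=\operatorname{rk}\mathfrak g-\operatorname{rk}\mathfrak k$.

### Affine weights

The affine algebra $\hat{\mathfrak k}$ is spanned by the elements $X(n)=X\otimes t^n$, the derivation $d$, and one central element for each simple ideal and for the centre of $\mathfrak k$.

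For an invariant symmetric form $B$ on $\mathfrak k$, let $\Lambda_B$ be the weight that vanishes on $\mathfrak h+\mathbb Cd$ and gives the central term of $[X(n),Y(-n)]$ the value $nB(X,Y)$. Put
$$\Lambda=\Lambda_{\frac12\operatorname{tr}_{\mathfrak p}},\qquad \Lambda_0=\Lambda_{(\,,)} .$$
The Weyl vector of $\hat{\mathfrak k}$ is $\hat\rho_{\mathfrak k}=\rho_{\mathfrak k}+\Lambda_{\frac12\operatorname{tr}_{\mathfrak k}}$, so $\Lambda+\hat\rho_{\mathfrak k}=\Lambda_0+\rho_{\mathfrak k}$.

Give $\hat E=\mathbb R\Lambda_0\oplus E\oplus\mathbb R\delta$ the usual form $|k\Lambda_0+x+u\delta|^2=|x|^2+2ku$. Regard $\beta=\alpha+r\delta$ as the affine function $\beta(x)=\alpha(x)+r$ on $E$. For $\xi=\Lambda_0+x+u\delta$ we then have
$$|\xi+\beta|^2=|\xi|^2+2\beta(x)+|\alpha|^2. \tag{1}$$
If $\beta$ is a real root of $\hat{\mathfrak k}$, the value of $\xi$ on its coroot is $2\beta(x)/|\alpha|^2$.

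### Alcoves

We treat two *sectors* together. The index $r$ runs over $\frac12+\mathbb Z$ in sector NS and over $\mathbb Z$ in sector R. Put
$$U=\bigoplus_r\mathfrak p\otimes t^r,\qquad \mathfrak G=\mathfrak k[t,t^{-1}]\oplus U .$$
In both sectors $\mathfrak G$ is a Lie algebra. For $0\ne a\in\mathfrak p_\alpha$, the *mode* $a(r)=a\otimes t^r$ has weight $\alpha+r\delta$.

The zero sets of the nonconstant weights of $\mathfrak G$ form a locally finite set of hyperplanes in $E$. The components of its complement are the *alcoves*. The fundamental alcove of $\hat{\mathfrak k}$,
$$P=\{x\in E:\ 0<\gamma(x)<1\text{ for all }\gamma\in\Delta_{\mathfrak k}^+\},$$
is subdivided into alcoves by the signs of the weights of the modes. Fix an alcove $C_0\subset P$ with $0$ in its closure. In sector NS there is only one.

For any alcove $C$, write $U=U_C^+\oplus U^0\oplus U_C^-$ according to the sign of the weight on $C$. Here $U^0=0$ in sector NS and $U^0=\mathfrak p_0\otimes1$ in sector R.

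### The Fock space

We recall the standard construction of the level one modules [KP]. The Clifford algebra of $U$ has relations
$$a(r)b(s)+b(s)a(r)=\delta_{r+s,0}(a,b).$$
Let $S$ be an irreducible module for the Clifford algebra of $U^0$. Its dimension is $1$ in sector NS and $2^{\lfloor\nu/2\rfloor}$ in sector R. Set
$$F=\textstyle\bigwedge U^-_{C_0}\otimes S .$$
The space $U^-_{C_0}$ acts by multiplication, $U^+_{C_0}$ by contraction, and $U^0$ through $S$ with the usual sign.

Let $p_i=p_i^*$ be an orthonormal basis of $\mathfrak p$. For $X\in\mathfrak k$, the matrix of $\operatorname{ad}X$ on $\mathfrak p$ is $X_{ij}=(X,[p_j,p_i])$. Let $d$ act by the degree in $t$, and put
$$X(n)=\tfrac12\sum_{i,j}X_{ij}\sum_{r+s=n}{:}p_i(r)p_j(s){:}\,.$$
The normally ordered product is alternating. It moves negative indices to the left and positive indices to the right, and it antisymmetrizes the modes of index $0$.

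This makes $F$ an integrable $\hat{\mathfrak k}$-module with $[X(n),a(r)]=[X,a](n+r)$. It has a positive definite Hermitian form with $X(n)^*=X^*(-n)$. The subspace $1\otimes S$ has weight $\Lambda$ in sector NS and $\Lambda+\rho_n$ in sector R. Here $\rho_n$ is half the sum of the weights of $\mathfrak p$ that are positive on $C_0$.

The action is restricted from $\widehat{\mathfrak{so}(\mathfrak p)}$. In sector NS, the even part of $F$ is the basic module, and the odd part is the vector module with weights shifted by $-\delta/2$. In sector R, $F$ is the spin module if $\nu$ is odd. If $\nu$ is even, its even and odd parts are the two half-spin modules.

### Vacua

For any alcove $C$, define the finite-dimensional spaces
$$O_C=U_C^+\cap U_{C_0}^-,\qquad V_C=\textstyle\bigwedge^{\rm top}O_C\otimes S .$$
Let $\lambda_C$ be the weight of $V_C$. The following are immediate from the monomial basis of $F$.

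- **(V1)** $V_C$ is the joint kernel of $U_C^+$.
- **(V2)** $V_C$ is the whole $\lambda_C$-weight space, and $\lambda_C-\lambda$ is positive on $C$ for every other weight $\lambda$ of $F$.
- **(V3)** $\lambda_C-\lambda_{C'}$ is the sum of the weights of $U_C^+\cap U_{C'}^-$.

Call a vector *singular* if it is killed by $\hat{\mathfrak n}=[\mathfrak b,\mathfrak b]\oplus t\mathfrak k[t]$.

**Theorem 1.** *In both sectors, the space of singular vectors of $F$ is $\bigoplus_{C\subset P}V_C$. The weights $\lambda_C$, $C\subset P$, are distinct, and*
$$F\cong\bigoplus_{C\subset P}L(\lambda_C)^{\oplus\dim S}.$$

This also decomposes the even and odd parts. If $U^0=0$, the component at $C$ has the parity of $\dim O_C$. If $\dim U^0$ is positive and even, the even and odd parts of $S$ have equal dimension, so each half-spin module receives half of the copies of every $L(\lambda_C)$.

## 3. Proof of Theorem 1

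Let $\chi(r)=1,\frac12,0$ for $r>0$, $r=0$, $r<0$ respectively. Below, $X$ runs over an orthonormal basis of $\mathfrak k$ with $X^*=X$.

**Lemma 1.** *On $F$, the operator $\Omega=\sum_{n\in\mathbb Z}\chi(n)\sum_X X(-n)X(n)$ equals $c-d$ for a constant $c$.*

*Proof.* For $a\in\mathfrak p$, the map $\operatorname{ad}a$ interchanges $\mathfrak k$ and $\mathfrak p$. So $(\operatorname{ad}a)^2$ has the same trace on each, namely $(a,a)$. Therefore
$$\sum_X([X,[X,a]],a)=\sum_X([a,[a,X]],X)=(a,a).$$
By polarization,
$$\sum_X(\operatorname{ad}X)^2=1\quad\text{on }\mathfrak p. \tag{2}$$

Now expand $\Omega$ by Wick's rule. The contraction is given by
$$p_i(r)p_j(s)={:}p_i(r)p_j(s){:}+\delta_{ij}\delta_{r+s,0}\,\chi(r).$$
In each of the three resulting groups of terms, only finitely many act nontrivially on a given vector.

*No contraction.* These terms are symmetric under $n\mapsto-n$, so we may replace $\chi(n)$ by $\frac12$. Their sum is
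$$\tfrac18\sum_{i,j,k,l}([p_i,p_j],[p_k,p_l])\sum_{r_1+r_2+r_3+r_4=0}{:}p_i(r_1)p_j(r_2)p_k(r_3)p_l(r_4){:}\,.$$
The inner sum is alternating in $i,j,k,l$. The cyclic sum of the coefficient over $i,j,k$ vanishes by the Jacobi identity. So the total is zero.

*One contraction.* The four possible contractions contribute equally, because $X_{ij}$ is skew. By (2), their sum is
$$\sum_{i,r}\Big(\sum_n\chi(n)\chi(r-n)\Big){:}p_i(-r)p_i(r){:}\,.$$
In both sectors the bracket equals $r$ for $r>0$ and $0$ for $r<0$. Also ${:}p_i(0)p_i(0){:}=0$. So the sum is $\sum_i\sum_{r>0}r\,p_i(-r)p_i(r)=-d$.

*Two contractions.* These terms are scalars. They require $r,s\ge0$ and $r+s=-n\le0$, so only $n=r=s=0$ contributes. ∎

**Lemma 2.** *There is a constant $M$ such that every nonzero $v\in F$ of weight $\lambda$ satisfies*
$$|\lambda+\hat\rho_{\mathfrak k}|^2\le M,\quad\text{with equality if and only if $v$ is singular.} \tag{3}$$

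*Proof.* Write $\lambda+\hat\rho_{\mathfrak k}=\Lambda_0+x+u\delta$. Let $Y$ run over the basis of $\hat{\mathfrak n}$ consisting of positive root vectors $e\in\mathfrak k$ with $(e,e^*)=1$ and the $X(n)$ with $n>0$. The usual formula for the Casimir element of $\mathfrak k$ gives
$$\Omega v=\tfrac12(|x|^2-|\rho_{\mathfrak k}|^2)v+\sum_YY^*Yv.$$
By Lemma 1 this equals $(c-u)v$. Taking the Hermitian product with $v$ gives
$$|x|^2+2u+2\sum_Y\frac{\|Yv\|^2}{\|v\|^2}=2c+|\rho_{\mathfrak k}|^2=:M .\qquad∎$$

*Proof of Theorem 1.* If $C\subset P$, the weights of $\hat{\mathfrak n}$ are positive on $C$. So $\hat{\mathfrak n}$ kills $V_C$, by (V2).

Conversely, let $v\neq0$ be singular of weight $\lambda$, and write $\lambda+\hat\rho_{\mathfrak k}=\Lambda_0+x+u\delta$. Since $\lambda$ is dominant, $\lambda+\hat\rho_{\mathfrak k}$ is strictly dominant. This says that $x\in P$.

Let $a(r)$ be a mode of weight $\beta=\alpha+r\delta$. Apply (3) to $v$ and to $a(r)v$, and use (1):
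$$a(r)v\ne0\quad\Longrightarrow\quad 2\beta(x)+|\alpha|^2\le0. \tag{4}$$
If $\alpha\neq0$ and $\beta(x)=0$, then by (4) both $a(r)$ and $a^*(-r)$ kill $v$. This is impossible, since their anticommutator is $(a,a^*)>0$. So $x$ lies in an alcove $C\subset P$. By (4), $U_C^+$ kills $v$. Hence $v\in V_C$ by (V1).

Different alcoves in $P$ have different spaces $O_C$, hence different weights by (V2).

Finally, $F$ is unitary, and $d$ is bounded above with finite-dimensional eigenspaces. So $F$ is a direct sum of irreducible highest weight modules, and the singular vectors determine the decomposition. ∎

## 4. The Weyl group formula

To put Theorem 1 in explicit form, we use the standard description of $\Delta$ by folding ([K, §§7.9, 8.1–8.3], [H, Ch. X, §5]). The nonzero weight spaces of $\mathfrak p$ are lines $\mathbb Ce_\alpha$, and there are four cases.

- **(a)** $\mathfrak g\cong\mathfrak k\oplus\mathfrak k$, and $\Delta_{\mathfrak p}=\Delta_{\mathfrak k}$.
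- **(b)** $\mathfrak g$ is simple and $\sigma$ is inner. Then $\Delta=\Delta_{\mathfrak k}\sqcup\Delta_{\mathfrak p}$ is the root system of $\mathfrak g$.
- **(c)** $\mathfrak g$ is simple, not of type $A_{2n}$, and $\sigma$ is outer. Then $\Delta$ has type $B$, $C$ or $F_4$, and $\Delta_{\mathfrak k}\cap\Delta_{\mathfrak p}$ is its set of short roots.
- **(d)** The pair is $(\mathfrak{sl}_{2n+1},\mathfrak{so}_{2n+1})$. Then $\Delta_{\mathfrak k}=\{\pm\epsilon_i\pm\epsilon_j,\pm\epsilon_i\}$ with $i\ne j$, and $\Delta_{\mathfrak p}=\Delta_{\mathfrak k}\cup\{\pm2\epsilon_i\}$.

In (b) and (c) one can write $\sigma=\mu\exp(2\pi i\operatorname{ad}z)$ with $z\in E$. Here $\mu$ is a diagram automorphism with $\mu^2=1$, trivial in (b). Its fixed algebra $\mathfrak g^\mu$ is simple, with Cartan subalgebra $\mathfrak h$ and root system $\Delta$.

Each nonconstant weight $\beta=\alpha+r\delta$ of $\mathfrak G$ gives a copy of $\mathfrak{sl}_2$ in $\mathfrak G$, spanned by $e\otimes t^r$, $e^*\otimes t^{-r}$ and $\alpha^\vee$. Every string $\bigoplus_j\mathfrak G_{\beta'+j\beta}$ is a finite-dimensional module for it. So the reflection $s_\beta$ preserves the weights of $\mathfrak G$ with their multiplicities, and hence preserves our set of hyperplanes.

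Let $W$ be the group generated by these reflections, acting on $E$ and on $\hat E$ as usual. We use the basic facts on affine reflection groups [AB, §10.1]. The group $W$ is simply transitive on alcoves and is a Coxeter group for the walls of $C_0$. The length $\ell(w)$ counts the hyperplanes $H$ separating $C_0$ from $wC_0$, and $\ell(s_Hw)<\ell(w)$ for each such $H$.

For each hyperplane $H$, let $\gamma_H$ be the sum, with multiplicities, of the weights of $\mathfrak G$ that vanish on $H$ and are positive on $C_0$. Put $\Phi=\{\pm\gamma_H\}$. The *Weyl vector* of $\Phi$ is the element $\hat\rho\in\mathbb R\Lambda_0\oplus E$ satisfying
$$s_H\hat\rho=\hat\rho-\gamma_H\quad\text{for every wall $H$ of }C_0. \tag{5}$$
There is at most one such element: $C_0$ is bounded, so these $\gamma_H$ span $E\oplus\mathbb R\delta$.

Let $W_{\mathfrak k}\subset W$ be the Weyl group of $\hat{\mathfrak k}$. Let $W'$ be the set of shortest representatives of the cosets $W_{\mathfrak k}w$.

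**Theorem 2.** *The map $w\mapsto wC_0$ is a bijection from $W'$ to the alcoves in $P$. Moreover $\lambda_{wC_0}=w\hat\rho-\hat\rho_{\mathfrak k}$ and $\dim O_{wC_0}=\ell(w)$. Hence*
$$F\cong\bigoplus_{w\in W'}L(w\hat\rho-\hat\rho_{\mathfrak k})^{\oplus\dim S}.$$

*Proof.* Since $W_{\mathfrak k}$ is simply transitive on its own alcoves, each coset contains exactly one $w$ with $wC_0\subset P$. Every other element of the coset is shortened by a reflection in $W_{\mathfrak k}$. This gives the bijection. By (a)–(d), a hyperplane meeting $P$ belongs to exactly one pair of opposite modes, up to scalars. So $\dim O_{wC_0}=\ell(w)$.

Put $\rho_C=\lambda_C+\hat\rho_{\mathfrak k}$. Let $C,C'\subset P$ be adjacent along $H$, with $\gamma_H>0$ on $C$. Then $\rho_{C'}=\rho_C-\gamma_H$ by (V3), and $|\rho_{C'}|^2=|\rho_C|^2$ by (3). Therefore
$$\rho_{C'}=\rho_C-\gamma_H=s_H\rho_C. \tag{6}$$
Following a generic segment in the convex set $P$, we get $\rho_{wC_0}=w\rho_{C_0}$ for all $w\in W'$.

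It remains to check that $\rho_{C_0}$ satisfies (5). For a wall of $C_0$ that meets $P$, this is (6). Any other wall $H$ is the zero set of a simple root $\beta$ of $\hat{\mathfrak k}$. The reflection $s_\beta$ permutes the weights of $F$, so (V2) and (V3) give
$$s_\beta\lambda_{C_0}=\lambda_{s_\beta C_0}=\lambda_{C_0}-(\gamma_H-\beta).$$
Adding $s_\beta\hat\rho_{\mathfrak k}=\hat\rho_{\mathfrak k}-\beta$ gives (5). ∎

The set $\Phi$ can be read off from (a)–(d). In sector NS it is the set of real roots of the twisted loop algebra $\mathfrak G$. In sector R it is as follows.

| Case | $\Phi$ |
|---|---|
| (a) | $2(\Delta+\mathbb Z\delta)$ |
| (b) | $\Delta+\mathbb Z\delta$ |
| (c) | $(\Delta_{\rm long}+\mathbb Z\delta)\cup2(\Delta_{\rm short}+\mathbb Z\delta)$ |
| (d) | $\{\pm2\epsilon_i+(2k+1)\delta,\ \ 2(\pm\epsilon_i\pm\epsilon_j+k\delta),\ \ 4(\pm\epsilon_i+k\delta):k\in\mathbb Z\}$ |

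The last three rows are the real roots of the three auxiliary algebras of [CKMP], multiplied by $2$ in case (d).

## 5. Abelian subspaces

We use the following standard facts [H, Ch. VIII]. The algebra $\mathfrak k=[\mathfrak p,\mathfrak p]$ acts faithfully on $\mathfrak p$. If $\mathfrak k$ is semisimple, then $\mathfrak p$ is irreducible. Otherwise the pair is *Hermitian*: $\mathfrak k$ has centre $\mathbb C\varpi$, and $\mathfrak p=\mathfrak p^+\oplus\mathfrak p^-$ is a sum of dual irreducible modules on which $\varpi$ acts by $\pm1$.

Let $\Sigma$ be the set of $\mathfrak b$-stable abelian subspaces of $\mathfrak p$. Call an alcove $C\subset P$ of sector NS *shallow* if $\alpha<\frac32$ on $C$ for every $\alpha\in\Delta_{\mathfrak p}$. Equivalently, $O_C\subset\mathfrak p\otimes t^{-1/2}$.

**Lemma 3.** *The relation $O_C=\mathfrak a\otimes t^{-1/2}$ is a bijection between the shallow alcoves $C$ and the subspaces $\mathfrak a\in\Sigma$.*

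*Proof.* If $C$ is shallow and $x\in C$, then $\mathfrak a=\bigoplus_{\alpha(x)>1/2}\mathfrak p_\alpha$. This space is $\mathfrak b$-stable because $x$ is dominant. It is abelian because no weight of $\mathfrak k$ exceeds $1$ at $x$.

Conversely, let $a_1,\dots,a_k$ be a weight basis of $\mathfrak a\in\Sigma$, and put $v=a_1(-\frac12)\cdots a_k(-\frac12)1$. Stability shows that $[\mathfrak b,\mathfrak b]$ kills $v$. For $n>0$, the operator $[X,a_i](n-\frac12)$ kills $1$. It also anticommutes with every $a_j(-\frac12)$, since
$$([X,a_i],a_j)=(X,[a_i,a_j])=0.$$
So $X(n)v=0$, and $v$ is singular. By Theorem 1, $v$ spans $V_C$ for a unique $C\subset P$. Comparing these decomposable vectors gives $O_C=\mathfrak a\otimes t^{-1/2}$. ∎

In particular, each member of $\Sigma$ is determined by its set of weights $A\subset\Delta_{\mathfrak p}$, and we identify it with that set. Write $\langle A\rangle$ for the sum of the elements of $A$.

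**Lemma 4.** *Let $\theta$ be the highest weight of an irreducible summand of $\mathfrak p$. For every weight $\alpha$ of that summand and every $x\in P$,*
$$\alpha(\theta^\vee-x)\le 2-\theta(x).$$

*Proof.* Note that $\theta\ne0$ by (2). Put $y=\theta^\vee-x$. For $\gamma\in\Delta_{\mathfrak k}$, the number $\gamma(\theta^\vee)$ is an integer and $0<|\gamma(x)|<1$. So $\gamma(y)\neq0$, and $\gamma(y)>0$ implies $\gamma(\theta^\vee)\ge0$.

Thus the extreme weight $\theta$ is dominant for the positive system defined by $y$. It is therefore the highest weight for that system too. Hence $\alpha(y)\le\theta(y)=2-\theta(x)$. ∎

### 5.1. Basic and vector modules, with $\mathfrak k$ semisimple

Let $\theta$ be the highest weight of $\mathfrak p$. Call it *long* if it has maximal length in $\Delta$. For $A\subset\Delta_{\mathfrak p}$ put $v_A=\prod_{\alpha\in A}e_\alpha(-\frac12)\,1$. Also put
$$A_\theta=\{\alpha\in\Delta_{\mathfrak p}:(\alpha,\theta)>0\}.$$

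**Theorem 3.** *In sector NS, each $A\in\Sigma$ gives one component*
$$L\big(\Lambda+\langle A\rangle-\tfrac12|A|\delta\big),$$
*with highest weight vector $v_A$. These are all the components, unless $\mathfrak g$ is simple and $\theta$ is long. In that case there is exactly one more,*
$$L\big(\Lambda+\langle A_\theta\rangle+\theta-\tfrac12(|A_\theta|+3)\delta\big),$$
*with highest weight vector $e_\theta(-\frac32)v_{A_\theta}$.*

*Proof.* By Lemma 3, we need only find the alcoves in $P$ that are not shallow. A point $x$ in such an alcove has $\theta(x)>\frac32$. Since $\mathfrak p$ is self-dual, Lemma 4 gives
$$|\alpha(\theta^\vee)-\alpha(x)|<\tfrac12\quad\text{for every weight $\alpha$ of }\mathfrak p. \tag{7}$$
So the weight of every mode has the same sign at $x$ as at $\theta^\vee$. Hence there is at most one such alcove.

It exists if and only if
$$\gamma(\theta^\vee)\le1\quad\text{for all }\gamma\in\Delta_{\mathfrak k}. \tag{8}$$
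Indeed, (8) puts $\theta^\vee$ in $\overline P$, and nearby points of $P$ have $\theta>\frac32$. Conversely, each $\gamma$ is a sum of two weights of $\mathfrak p$, so (7) gives $\gamma(\theta^\vee)<\gamma(x)+1<2$.

If $\mathfrak g$ is simple and $\theta$ is long, then $\theta\notin\Delta_{\mathfrak k}$ by (b)–(d). So (8) follows from the Cauchy–Schwarz inequality.

Conversely, assume (8). Then $\theta\notin\Delta_{\mathfrak k}$, which excludes case (a). By faithfulness, each root of $\mathfrak k$ has a Weyl conjugate $\gamma$ with $\gamma(\theta^\vee)>0$. Then $\gamma(\theta^\vee)=1$, so $|\theta|^2/|\gamma|^2=\theta(\gamma^\vee)\ge1$. No weight of $\mathfrak p$ is longer than $\theta$ either, so $\theta$ is long.

Finally, when $\theta$ is long, $\alpha(\theta^\vee)=1$ for all $\alpha\in A_\theta\setminus\{\theta\}$. So the modes of negative index whose weight is positive at $\theta^\vee$ are $e_\theta(-\frac32)$ and the $e_\alpha(-\frac12)$ with $\alpha\in A_\theta$. ∎

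In this last case, $\mathfrak{sl}_2$-strings and (8) give $A_\theta=\{\theta\}\cup\big((\theta-\Delta_{\mathfrak k}^+)\cap\Delta_{\mathfrak p}\big)$. This is the description used in [CKMP].

### 5.2. Spin modules, with $\mathfrak k$ semisimple

Call the weights in $\Delta_{\mathfrak p}\setminus\Delta_{\mathfrak k}$ *noncompact*. In sector R the hyperplanes are $\{\alpha=j\}$ with $\alpha\in\Delta$ and $j\in\mathbb Z$. Only those with $\alpha$ noncompact can meet $P$.

In cases (b) and (c) we pass to sector NS by a translation, as [CKMP] does. Assume that noncompact weights exist. Choose the decomposition $\sigma=\mu\exp(2\pi i\operatorname{ad}z)$ so that $z$ is dominant and $|\alpha(z)|\le1$ for all $\alpha\in\Delta$. This is possible: minimize $|z|$ modulo the coroot lattice of $\Delta$, then conjugate by the finite Weyl group of $\mathfrak k$. In particular $z\in\overline P$.

Put $\mathfrak k'=\mathfrak k\cap\mathfrak g^\mu$ and $\mathfrak p'=\mathfrak p\cap\mathfrak g^\mu$. Their nonzero weights are
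$$\Delta_{\mathfrak k'}=\{\alpha\in\Delta:\alpha(z)\in\mathbb Z\},\qquad \Delta_{\mathfrak p'}=\{\alpha\in\Delta:\alpha(z)=\pm\tfrac12\}.$$
Every noncompact weight therefore lies in $\Delta_{\mathfrak p'}$. For $x\in P$ and $\gamma\in\Delta_{\mathfrak k}$ we have
$$|\gamma(x-z)|<1,\qquad\text{and}\qquad |\gamma(x-z)|<\tfrac12\ \text{ if }\gamma(z)=\pm\tfrac12. \tag{9}$$

No root of $\mathfrak k'$ vanishes anywhere on $P-z$. Let $\mathfrak b'$ be the Borel subalgebra of $\mathfrak k'$ whose roots are positive there. Let $P'$ and $C_0'$ be the analogues of $P$ and $C_0$ for $(\mathfrak g^\mu,\mathfrak k',\mathfrak b')$ in sector NS. By (9), $P-z\subset P'$.

Translation by $z$ takes the NS hyperplanes of $(\mathfrak g^\mu,\mathfrak k')$ exactly to the R hyperplanes of $(\mathfrak g,\mathfrak k)$. Since $z\in\overline P$, the alcove $z+C_0'$ lies in $P$. Its closure contains $0$, because no noncompact weight takes an integer value on the segment $(0,z]$. We take $C_0=z+C_0'$.

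For $A\subset\Delta_{\mathfrak p'}$ put
$$k_A=\#\{\alpha\in A:\alpha(z)=\tfrac12\},\qquad \lambda_A=\Lambda+\rho_n+\langle A\rangle-k_A\delta,$$
$$V_A=\prod_{\alpha\in A}e_\alpha\big(-\tfrac12-\alpha(z)\big)\,S .$$

**Theorem 4.** *In sector R, the highest weights of $F$ are the following, each with multiplicity $2^{\lfloor\nu/2\rfloor}$.*

1. *If there are no noncompact weights, as in case (a), the only one is $\Lambda+\rho_n$.*
2. *In case (d) they are $\Lambda+\rho_n+\langle A\rangle-|A|\delta$, where $A$ runs over the members of $\Sigma$ consisting of noncompact weights. These are $\varnothing$ and $\{2\epsilon_1\}$, with singular spaces $S$ and $e_{2\epsilon_1}(-1)S$.*
3. *Otherwise they are the $\lambda_A$, with singular spaces $V_A$, where $A$ runs over the $\mathfrak b'$-stable abelian subspaces of $\mathfrak p'$ having only noncompact weights. In case (b) with $\theta$ long there is exactly one more. It is $\lambda_{A_{\theta'}}+\theta'-\delta$, with singular space $e_{\theta'}(-1)V_{A_{\theta'}}$, where $\theta'$ is the $\mathfrak b'$-highest weight of $\mathfrak p$. In case (b) with $\theta$ short, $k_A=0$ for all the $A$ that occur.*

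*Proof.* (1) No hyperplane meets $P$.

(2) On $P$ we have $0<2\epsilon_1<2$, and $0<2\epsilon_i<1$ for $i>1$. So the only hyperplane meeting $P$ is $2\epsilon_1=1$. No two noncompact weights differ by a root of $\mathfrak k$. Hence a $\mathfrak b$-stable subspace with only noncompact weights lies in the highest weight space $\mathfrak p_{2\epsilon_1}$.

(3) Let $C'\subset P'$ be an alcove. Then $z+C'\subset P$ exactly when no hyperplane of $\hat{\mathfrak k}$ separates $z+C'$ from $C_0$. This means that $\alpha$ is noncompact for every mode $e_\alpha(r)$ in $O_{C'}$. In that case, $O_{z+C'}$ is obtained from $O_{C'}$ by replacing each $e_\alpha(r)$ by $e_\alpha(r-\alpha(z))$. By Lemma 3 for $(\mathfrak g^\mu,\mathfrak k')$, the shallow alcoves give precisely the stated spaces $V_A$.

In case (c) there are no other alcoves in $P-z$. Indeed, a noncompact weight $\alpha$ is a long root, so it is a sum of two short roots, as in [CKMP, Lemma 4.11]. Both lie in $\Delta_{\mathfrak k}$, and one takes the value $\pm\frac12$ at $z$. By (9), $|\alpha|<\frac32$ on $P-z$. The other weights of $\mathfrak p'$ are bounded directly by (9).

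In case (b) we have $\mathfrak k'=\mathfrak k$ and $P'=P-z$, so Theorem 3 lists all the alcoves. Since $-z\in\overline{P'}$ is $\mathfrak b'$-dominant, $\theta'(z)=-\frac12$. Thus the extra mode $e_{\theta'}(-\frac32)$ becomes $e_{\theta'}(-1)$.

Finally, suppose $\theta$ is short in case (b). Then all long roots lie in $\Delta_{\mathfrak k}$. Every root is in their convex hull, so $|\alpha|<1$ on $P$ for all $\alpha\in\Delta$. No mode $e_\alpha(-1)$ can then lie in $O_C$ for $C\subset P$, and so $k_A=0$. ∎

### 5.3. The Hermitian case

Let $m=\dim\mathfrak p^+$, let $\zeta$ be the sum of the weights of $\mathfrak p^+$, and let $\theta_\pm$ be the highest weight of $\mathfrak p^\pm$. Following [CMP], put
$$\Sigma'=\{I\in\Sigma:\theta_-\in I\}.$$
For $I\in\Sigma'$ set $q_I=\langle I\rangle(\varpi)$. Let $\eta=0$ in sector NS and $\eta=\frac12$ in sector R. In sector R, choose $C_0$ so that the weights of $\mathfrak p^+$ are positive on it. Then $\rho_n=\zeta/2$.

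**Theorem 5.** *In both sectors, $F$ is the direct sum, over $I\in\Sigma'$ and $k\in\eta+\mathbb Z$, of the modules*
$$L\Big(\Lambda+\langle I\rangle+k\zeta-\tfrac12\big(|I|+2kq_I+m(k^2-\eta^2)\big)\delta\Big).$$
*The eigenvalues of $\varpi$ have the form $q+\eta m$ with $q\in\mathbb Z$. The corresponding eigenspace has parity $q$. It is the finite sum of the terms with $q_I\equiv q\pmod m$ and $k=\eta+(q-q_I)/m$.*

*Proof.* Since $[\mathfrak p^-,\mathfrak p^-]=0$, the vector $e_{\theta_-}$ is killed by $e_{-\theta_+}$. So $\theta_-(\theta_+^\vee)\le0$. Lemma 4, applied to the weight $-\theta_-$ of $\mathfrak p^+$, now gives
$$\theta_++\theta_-\le2\quad\text{on }P.$$
Hence all NS alcoves in the slab $P\cap\{\frac12<\theta_-<\frac32\}$ are shallow. By Lemma 3, they are exactly the alcoves $C_I$ with $I\in\Sigma'$.

Translation by $\varpi$ preserves $P$ and the hyperplanes, and it lowers $\theta_-$ by $1$. Translation by $\varpi/2$ interchanges the hyperplanes of the two sectors. So in either sector the alcoves in $P$ are the $C_I+k\varpi$ with $I\in\Sigma'$ and $k\in\eta+\mathbb Z$, each listed once.

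For an alcove $C$ and a weight $\alpha$ of $\mathfrak p^+$, define $n_\alpha\in\eta+\mathbb Z$ by $|\alpha-n_\alpha|<\frac12$ on $C$. Then
$$\lambda_C=\Lambda+\sum_\alpha\big(n_\alpha\alpha-\tfrac12(n_\alpha^2-\eta^2)\delta\big).$$
Indeed, this holds at $C_0$, where every $n_\alpha=\eta$. Raising $n_\alpha$ by $1$ adds $\alpha-(n_\alpha+\frac12)\delta$ to both sides, by (V3).

On $C_I+k\varpi$, the number $n_\alpha$ equals $k+1$ if $\alpha\in I$, equals $k-1$ if $-\alpha\in I$, and equals $k$ otherwise. Substituting gives the stated weight, whose value on $\varpi$ is $q_I+km$. Finally, every mode changes the eigenvalue of $\varpi$ by $\pm1$, which gives the parity. ∎

## 6. Comparison with the statements of [CKMP]

The numbering below follows the arXiv text.

| In [CKMP] | Here |
|---|---|
| Formulas (1.1), (1.2), (5.1); Theorem 3.5; Propositions 4.1, 4.7 | Theorems 1 and 2 |
| Theorems 3.6, 3.9 | Theorem 3 |
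| Theorems 4.10, 4.12, 4.13 | Theorem 4 |
| Theorems 5.4, 5.5 | Theorem 5 |

Their $\Lambda_{0,\mathfrak k}$, $\delta_{\mathfrak k}$, $-\overline\alpha_p$ and $h^\vee\nu(\varpi_i)$ are our $\Lambda$, $\delta$, $\theta$ and $\zeta$. Their maps $\psi_0^*$ and $a_0\psi_1^*$ carry their real roots onto $\Phi$, and their Weyl vectors to $\hat\rho$. In §5.2 one may take $z=\frac12w_0\varpi_p$ in their notation. Our $\mathfrak b'$, $\mathfrak p'$ and $A$ are then the $w_0$-conjugates of theirs.

Two points in that text need correction.

- The alternatives in Theorems 4.12 and 4.13 are governed by the parity of $\dim\mathfrak p$, rather than that of $\lfloor\frac12\dim\mathfrak p\rfloor$.
- The coefficients of $\delta$ in Theorems 5.4 and 5.5 contain sign errors. For example, when $\mathfrak g=\mathfrak{sl}_2$, the NS term with $I=\{\theta_-\}$ and $k=1$ is generated by the vacuum. Its coefficient must be $0$, as in Theorem 5, whereas the printed formula gives $-2$.
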